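# Generic uniqueness for non-linear cone beam CT on a short source arc

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study cone-beam CT in the full Beer–Lambert model, with one polychromatic spectrum and with sources on an arbitrarily short curved arc. The attenuation coefficient $\mu(\mathbf x,E)$ has four variables and the data have three. Nevertheless, we prove uniqueness on an open dense set of coefficients that are bounded measurable in $\mathbf x$ and $C^1$ in $E$. Within this class, the data determine $\mu$ at every energy, together with the spectrum, up to a relabeling of the energy. We also describe all other bounded objects with the same data, and show that the true object is the unique solution of a linear program. Any number of basis materials can be recovered, and versions of the results hold for generic continuous objects. The main tool is a chain rule for non-linear functions of ray transforms, which we derive from the martingales behind Ornstein's $L^1$ non-inequality. The objects covered are rough, but every object is covered after the addition of an arbitrarily faint dust of arbitrarily small volume.

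## 1. Introduction

In this paper, we prove that one polychromatic cone-beam scan determines a generic bounded object at every energy. The sources lie on an arbitrarily short arc of a curve $\gamma$ that is not a straight line, and neither Tuy's condition nor the Bolker condition is imposed. The competing objects are only assumed to be bounded. They may have a different spectrum and any dependence on position and energy.

Let $P$ be the normalized source spectrum, weighted by the detector response. The measurement on a ray $L$ is
$$\mathcal R(\mu,P)(L)=-\log\int\exp\Big(-\int_L\mu(\mathbf x,E)\,d\mathbf x\Big)\,dP(E).\tag{1.1}$$
Beam hardening could be corrected exactly if (1.1) determined the line integrals of $\mu$ at each fixed energy. A count of variables suggests that it does not. Even with two known basis materials, one has to recover two functions of three variables from one.

The microlocal literature mostly describes what happens when (1.1) is inverted as if it were linear. Streaks in the plane are located and measured in [18, 17, 11]. Webber and Katsevich [20], whose setting we adopt, treat sources on a curve. They show that the artifacts are conormal to a surface of double tangent rays and are one derivative smoother than the true edges. Wang [19] goes a step toward the inverse problem. For planar data of the form $Rf+F(R\mathbf 1_D)$, where $D$ consists of two strictly convex bodies, he shows that the streaks determine the polynomial $F$. The general idea that non-linear interactions help in an inverse problem is prominent in [14].

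Uniqueness is elementary for one known material and a known spectrum, and this underlies water pre-correction [10]. For several basis materials [1], the criteria in [2, 6] work ray by ray and need at least as many spectra as materials. Chen and Pananjady [4] prove injectivity for a finite-dimensional model with one known spectrum and specially designed measurement vectors. They leave the case of line integrals open. We know of no published uniqueness theorem for the continuous model (1.1) with one spectrum and several freely varying materials.

Our results are as follows.

1. There is an open dense set $\mathcal G$ of coefficients, bounded measurable in $\mathbf x$ and $C^1$ in $E$, that are determined within this class. For spectra with continuous positive densities, the only ambiguity is a relabeling of $E$. It disappears when $P$ is known and attenuation decreases with energy (Theorem 7.4).
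2. For $\mu\in\mathcal G$ we find all bounded objects with the same data. The true object is the one of least mass, so it solves a linear program (Theorem 7.4 and Corollary 8.1).
3. For every $m$, an open dense set of $m$-material objects is determined. If the materials are unknown, this holds up to a change of basis (Theorem 7.6).
4. There is a random set of arbitrarily small volume such that adding a trace of one material on it gives any prescribed object the property in item 2, almost surely (Theorem 7.5).
5. The least mass principle and the $m$-material result hold for residual sets of continuous objects (Theorem 8.2).

The proof rests on a chain rule. We construct non-zero operations $D$ on bounded functions such that an identity $G(Rf)=0$ between ray transforms implies
$$\nabla G(Rf(L))\cdot Df(\mathbf x)=0\qquad\text{for almost every ray }L\text{ and point }\mathbf x\in L.\tag{1.2}$$
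Testing the data against one high frequency wave gives a relation of this type for one ray through each point, which is too little. The key step is to find a single test function that can be read, up to a small $L^1$ error, from every source position. Iterating (1.2) then identifies all moments of the hardened spectrum.

The test function comes from the mechanism behind Ornstein's non-inequality [16], in the form developed in [5, 13, 12]. The related fact that underdetermined equations can lack Lipschitz solutions for continuous right-hand sides appears in [3, 15]. To our knowledge, the chain rule and its use for uniqueness are new.

The theorems have two limitations. They use fine structure of the object, and piecewise smooth objects do not belong to $\mathcal G$. Some restriction is necessary, as section 9 shows. They are also qualitative: we prove convergence as the noise tends to zero, but no rate.

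Section 2 collects preliminaries, and section 3 sets up the model and two estimates for the linear transform. Sections 4 and 5 construct the test functions. Section 6 proves the chain rule, and section 7 the uniqueness theorems. Section 8 treats noisy data and continuous objects, and section 9 gives examples.

## 2. Definitions

In this section, we fix notation and state the tools we need.

1. $\Omega\subset\mathbb R^3$ is a bounded convex open set. Functions on $\Omega$ are extended by zero, and $\mathbf 1_A$ is the indicator of $A$.
2. $h_k\rightharpoonup h$ means that $\int bh_k\to\int bh$ for every $b\in C(\overline\Omega)$.
3. $\tau_*\nu$ is the image of a measure $\nu$ under a map $\tau$.

**Theorem 2.1** ([8]). *Let $f$ be bounded and supported in a closed ball, and let $\gamma$ be a compact arc outside the ball. Suppose that, for infinitely many points of $\gamma$, the integral of $f$ vanishes on almost every half-line from that point. Then $f=0$ a.e.*

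**Lemma 2.2** (Fejér). *Let $\Phi:\Omega\to\mathbb R$ be measurable, with $\Phi^{-1}(Z)$ null whenever $Z$ is null. Let $h$ be a bounded periodic Borel function with mean $\bar h$. Then $\int b\,h(\lambda\Phi)\to\bar h\int b$ as $|\lambda|\to\infty$, uniformly for $b$ in compact subsets of $L^1(\Omega)$.*

This is the classical one-dimensional lemma applied to the density of $\Phi_*(b\,d\mathbf x)$.

**Definition 2.3.** Let $\varepsilon_1,\dots,\varepsilon_N$ be independent uniform signs. A *zigzag sum* in $\mathbb R^r$ is a random vector
$$T=(T_1,\dots,T_r)=\sum_{j=1}^N b_j(\varepsilon_1,\dots,\varepsilon_{j-1})\,\varepsilon_j\,e_{i_j},$$
where the $b_j$ are real functions and the $e_{i_j}$ are fixed coordinate vectors.

Each step changes one coordinate. The next lemma says that the coordinates can still end up almost equal in $L^1$. It follows from the convexity theorem of Kirchheim and Kristensen [13], and we include the short argument for the case we need.

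**Lemma 2.4.** *For all $r\ge1$ and $\eta>0$ there is a zigzag sum with*
$$\mathbb E|T_1|=1,\qquad \mathbb E|T_i-T_1|\le\eta\quad(1\le i\le r),\qquad \mathbb P(T_1\ne0)\le\eta .$$

*Proof.* Let $V(z)=\sum_i|z_i-z_1|-\eta|z_1|$. Suppose that $\mathbb EV(T)\ge0$ for every zigzag sum, and put $g(z)=\inf_T\mathbb EV(z+T)$. Then $g(0)=0$, $g\le V$, and $g$ is Lipschitz and positively 1-homogeneous.

Given zigzag sums $T^\pm$, take a first step $h\varepsilon_1e_i$. Append the steps of $T^+$ multiplied by $\mathbf 1_{\varepsilon_1=1}$, and then those of $T^-$ multiplied by $\mathbf 1_{\varepsilon_1=-1}$. This shows that $2g(z)\le g(z+he_i)+g(z-he_i)$, so $g$ is convex in each variable.

We claim that every Lipschitz, separately convex, positively 1-homogeneous function has a linear minorant. The function $h\mapsto g(z+he_r)-hg(e_r)$ is convex and bounded on $[0,\infty)$. It therefore decreases to a limit $g_1(z)\le g(z)$. The function $g_1$ has the same three properties, and $g_1(z+he_r)=g_1(z)+hg(e_r)$ for all real $h$. The claim follows by induction on $r$.

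With $z=(1,\dots,1)$ we get $0\le g(z)+g(-z)\le-2\eta$, a contradiction. So $\mathbb EV(T)<0$ for some $T$, and rescaling gives the first two properties. For the third, insert $q$ initial steps with zero coefficients, and multiply $T$ by $2^q\mathbf 1_{\varepsilon_1=\dots=\varepsilon_q=1}$, where $2^{-q}\le\eta$. ∎

## 3. Physical model

In this section, we describe the geometry and the objects, and prove two estimates for the linear transform.

Let $\mathbb B$ be an open ball, the field of view. Let $y:J\to\mathbb R^3\setminus\overline{\mathbb B}$ be a smooth regular parametrization of the source arc $\gamma$, where $J$ is a compact interval.

**Assumption 3.1.** The curvature of $\gamma$ does not vanish, and one of the following holds.

1. The torsion of $\gamma$ does not vanish, and $\Omega=\mathbb B$.
2. $\gamma$ lies in a plane $\Pi$, and $\Omega$ is a component of $\mathbb B\setminus\Pi$.

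Every smooth regular curve that is not straight contains such an arc. A helix is covered by (1) and a circle by (2). If $\Pi$ cuts $\mathbb B$, no ray from $\gamma$ meets both components, and our results apply to each component separately.

We shrink $J$ once and for all, and use data only from the smaller arc. We may then choose coordinates $\mathbf x=(\bar x,x_3)$ so that $\overline\Omega$ lies in an open horizontal slab $\Sigma$ on which
$$t:=x_3-y_3(s)\in[t_0,t_1],\qquad t_0>0,\quad s\in J.$$
Let $\mathbf n^\parallel=\mathbf n$ in case (1), and let $\mathbf n^\parallel$ be the component of $\mathbf n$ parallel to $\Pi$ in case (2). We may also assume that for each $\mathbf n\in\mathbb R^3$ there is $j\in\{1,2,3\}$ with
$$|\mathbf n\cdot y^{(j)}(s)|\ge c_0|\mathbf n^\parallel|\quad\text{for all }s\in J,\tag{3.1}$$
where $c_0>0$ is fixed.

We label the ray $\{y(s)+t(v,1):t>0\}$ by $(s,v)\in Y=J\times\{|v|\le v_0\}$. Here $v_0$ is so large that all rays meeting $\overline\Omega$ have $|v|<v_0$. The ray through $\mathbf x$ is $L(s,\mathbf x)=(s,(\bar x-\bar y(s))/t)$. With $\langle v\rangle=(1+|v|^2)^{1/2}$, the linear transform is
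$$Rf=\langle v\rangle R_0f,\qquad R_0f(s,v)=\int f(y(s)+t(v,1))\,dt .$$
It is bounded from $L^2(\Omega)$ to $L^2(Y)$, and
$$\int_Y \psi\,Rf\,ds\,dv=\int_\Omega f(\mathbf x)\int_J(\langle v\rangle\psi)(L(s,\mathbf x))\,t^{-2}\,ds\,d\mathbf x.\tag{3.2}$$

Let $\mathcal E=[0,E_{\rm mx}]$. An *object* is a pair $(\mu,P)$, where $\mu$ is a bounded real Borel function on $\Omega\times\mathcal E$ and the spectrum $P$ is a Borel probability measure on $\mathcal E$. We write $\mu_E=\mu(\cdot,E)$. The data (1.1) are regarded as a function defined a.e. on $Y$.

### 3.1. Analysis of $R$

Put $\Delta_\delta u(s,v)=u(s+\delta,v)-u(s,v)$ for $s,s+\delta\in J$. The direction of the ray is held fixed in this difference. This gives a gain of half a derivative even where the Bolker condition fails.

**Lemma 3.2.**

1. *$\|\Delta_\delta Rf\|_{L^2}^2\le C\delta\|f\|_{L^2(\Omega)}^2$ for all $\delta>0$.*
2. *$R$ maps bounded subsets of $L^\infty(\Omega)$ to relatively compact subsets of $L^2(Y)$.*

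*Proof.* It suffices to prove the estimates below for $f\in C_c^\infty(\Sigma)$. Take a smooth dyadic decomposition $f=\sum_\Lambda f_\Lambda$, $\Lambda\in2^{\mathbb Z}$, in the frequency dual to $\bar x$. Each $f_\Lambda$ is supported in $\Sigma$. The $v$-frequencies of $R_0f_\Lambda$ have length between $t_0\Lambda/2$ and $2t_1\Lambda$, so these pieces are almost orthogonal.

For $\theta\in S^1$ and $q\in\mathbb R$, let $\mathbf n=(\theta,-q)$ and
$$h(\mathbf n,p)=\partial_p\int f_\Lambda(\mathbf x)\,\delta(\mathbf n\cdot\mathbf x-p)\,d\mathbf x .$$
The substitution $\mathbf x=y(s)+t(v,1)$ gives Grangeat's formula [7],
$$\partial_q\int R_0f_\Lambda(s,v)\,\delta(\theta\cdot v-q)\,dv=h(\mathbf n,\mathbf n\cdot y(s)).$$
Plancherel's formula for the planar Radon transform then yields
$$\|R_0f_\Lambda(s,\cdot)\|_2^2\le C\Lambda^{-1}\iint|h(\mathbf n,\mathbf n\cdot y(s))|^2\,d\theta\,dq,\tag{3.3}$$
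and the same bound holds with a difference in $s$ on both sides.

The Fourier transform of $h(\mathbf n,\cdot)$ is $i\rho\hat f_\Lambda(\rho\mathbf n)$, which is supported in $|\rho|\le2\Lambda$. The map $(\rho,\theta,q)\mapsto\rho\mathbf n$ has Jacobian $\rho^2$. Hence $\omega=\Lambda|h|^2+\Lambda^{-1}|\partial_ph|^2$ satisfies
$$\iiint\omega\,dp\,d\theta\,dq\le C\Lambda\|f_\Lambda\|_2^2.\tag{3.4}$$
Fix $\mathbf n$. If $I$ is any interval of length $1/\Lambda$ containing $p$, and $p'$ is arbitrary, then
$$|h(p)|^2\le C\int_I\omega,\qquad |h(p)-h(p')|^2\le C\Big|\int_p^{p'}\omega\Big|.\tag{3.5}$$
The first bound is the Sobolev inequality. The second follows from Cauchy–Schwarz if $|p-p'|\le1/\Lambda$, and from the first otherwise.

By (3.1) and Rolle's theorem, $\mathbf n\cdot y$ is constant or has at most three intervals of monotonicity. Therefore
$$\int|h(\mathbf n\cdot y(s+\delta))-h(\mathbf n\cdot y(s))|^2ds\le C\delta\int_J\omega(\mathbf n\cdot y)\,|\mathbf n\cdot y'|\,ds\le3C\delta\int\omega\,dp .$$
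Combining this with (3.3) and (3.4), and summing over $\Lambda$, proves (1).

For (2), suppose first that the torsion is non-zero, so that $|\mathbf n^\parallel|\ge1$. Let $\Lambda\ge1$. By (3.1) and the van der Corput sublevel estimate, $\{s:|\mathbf n\cdot y(s)-p|\le1/\Lambda\}$ has measure $O(\Lambda^{-1/3})$, uniformly in $\mathbf n$ and $p$. Now (3.3)–(3.5) give $\|R_0f_\Lambda\|_2^2\le C\Lambda^{-1/3}\|f_\Lambda\|_2^2$. Thus $R_0$ is bounded into $L^2(J;H^{1/6}(\mathbb R^2))$. By (1) and the Kolmogorov–Riesz criterion, $R$ is compact on $L^2(\Omega)$.

In the planar case, repeat the argument in coordinates where $\Pi=\{x_3=0\}$ and $\Omega\subset\{x_3>0\}$, for functions supported in $\{x_3>d\}$. Here $|\mathbf n^\parallel|=1$. In both coordinate systems, $dv$ is comparable to solid angle on the relevant rays. So $R$ is compact on $L^2(\Omega\cap\{x_3>d\})$ for each $d>0$. The remaining part of a bounded function $f$ has $L^2$ norm at most $Cd^{1/2}\|f\|_\infty$, and (2) follows. ∎

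## 4. Analysis of oscillations in the data: a single phase

We now test a non-linear function of ray transforms against a high frequency wave. Stationary phase assigns one ray to each point, and we call such an assignment a *section*.

**Lemma 4.1.** *There is a sequence of balls $U_i\Subset\Omega$, with smooth functions $\varsigma_i:\overline U_i\to\operatorname{int}J$ and $S_i:Y\to\mathbb R$, that has the following properties.*

1. *The map $\Gamma_i(\mathbf x)=L(\varsigma_i(\mathbf x),\mathbf x)$ is a diffeomorphism near $\overline U_i$, and $1/2<\partial_sS_i<2$ on $\Gamma_i(U_i)$.*
2. *The function $\Psi_i(s,\mathbf x)=S_i(L(s,\mathbf x))$ satisfies $\partial_s^2\Psi_i\ge1$ on $J\times\overline\Omega$. The zeros of $\partial_s\Psi_i$ with $L(s,\mathbf x)\in\Gamma_i(U_i)$ are exactly the points $(\varsigma_i(\mathbf x),\mathbf x)$, $\mathbf x\in U_i$.*
3. *The phase $\Phi_i(\mathbf x)=\Psi_i(\varsigma_i(\mathbf x),\mathbf x)$ has no critical points.*
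4. *Let $H(s,\mathbf x)=\int M(\mathbf x,E)\cdot W(L(s,\mathbf x),E)\,d\nu(E)$, where $M,W$ are bounded Borel functions and $\nu$ is a finite signed Borel measure on a compact metric space. If $H(\varsigma_i(\mathbf x),\mathbf x)=0$ a.e. on $U_i$ for every $i$, then $H=0$ a.e. on $J\times\Omega$.*

*Proof.* Put $w(s,v)=\bar y'(s)-y_3'(s)v$. At fixed $\mathbf x$, the coordinate $v$ of $L(s,\mathbf x)$ satisfies $\partial_sv=-w/t$. The vector $w$ vanishes only when $\mathbf x$ lies on the tangent line to $\gamma$ at $y(s)$. Such pairs form a closed null set.

Fix any other pair $(s_*,\mathbf x_*)\in\operatorname{int}J\times\Omega$, with values $w_*$ and $t_*$. Let $e=t_*w_*/|w_*|^2$ and
$$S_c(s,v)=s+e\cdot v+K(s-c)^2,\qquad \Psi_c(s,\mathbf x)=S_c(L(s,\mathbf x)).$$
Then
$$\partial_s\Psi_c=1+2K(s-c)-e\cdot w/t .\tag{4.1}$$
Choose $K>0$ so large that $\partial_s^2\Psi_c\ge1$. The expression (4.1) vanishes at $s=c=s_*$, $\mathbf x=\mathbf x_*$. So for $c$ near $s_*$ and $\mathbf x$ in a small ball $U$ around $\mathbf x_*$, it has a unique zero $\varsigma_c(\mathbf x)$. This zero is smooth in $(c,\mathbf x)$, and $\partial_sS_c$ is close to 1 there.

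At a zero of (4.1) on such a ray we have $t=e\cdot w/\partial_sS_c$, which recovers $\mathbf x$ smoothly from the ray. This proves (1) and (2). Also $\nabla_{\bar x}\Phi_c=e/t\ne0$, which proves (3).

Since $\partial_c\varsigma_c=2K/\partial_s^2\Psi_c>0$, the graphs of the $\varsigma_c$ foliate a neighborhood of $(s_*,\mathbf x_*)$. Countably many such neighborhoods cover almost all of $J\times\Omega$. In each we take the rational values of $c$, and we enumerate the resulting sections.

The Jacobians of the $\Gamma_c$ are locally bounded away from zero. Approximating $W$ in $L^1$ by continuous functions therefore shows that $c\mapsto H(\varsigma_c(\cdot),\cdot)$ is continuous in $L^1(U)$. If it vanishes for rational $c$, it vanishes for all $c$. This proves (4). ∎

We set $\Phi_i=x_1$ on $\Omega\setminus U_i$, so that Lemma 2.2 applies to $\Phi_i$ on $\Omega$.

Let $\mathcal P_n$ be the set of pairs $(G,f)$ with $f\in L^\infty(\Omega;\mathbb R^d)$ and $G\in C^2(\mathbb R^d)$, where $d$, $|f|$, $|G|$, $|\nabla G|$ and $|\nabla^2G|$ are all at most $n$. For $\zeta\in L^1(\Omega)$ define
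$$[\zeta]_{i,n}=\inf_{\psi\in C_c^\infty(\operatorname{int}Y;\,\mathbb C)}\ \sup_{(G,f)\in\mathcal P_n}\Big|\int_Y\psi\,G(Rf)-\int_{U_i}\zeta\;\nabla G(Rf\circ\Gamma_i)\cdot f\Big|.\tag{4.2}$$
This is a seminorm. It increases with $n$, and $[\zeta]_{i,n}\le n^2\|\zeta\|_1$. It is small when one linear filter $\psi$ reads the second integral off the non-linear data for all pairs at once.

**Proposition 4.2.** *For every $b\in L^1(\Omega)$ and all $i,n$, we have $[b\operatorname{sgn}\sin(\lambda\Phi_i)]_{i,n}\to0$ as $\lambda\to\infty$.*

*Proof.* We drop the indices. By density, we may assume that $b\in C_c^\infty(U)$. We approximate $\operatorname{sgn}\sin$ in $L^1$ of the circle by trigonometric polynomials of mean zero, and control the error by Lemma 2.2. Using complex conjugation, it remains to show that $[be^{i\lambda\Phi}]\to0$ as $\lambda\to+\infty$.

Let $(G,f)\in\mathcal P_n$, $u=Rf$ and $\Delta=\Delta_{1/\lambda}$. For $\beta\in C_c^\infty(\Gamma(U))$, consider
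$$\ell=\lambda^{1/2}\int_Y\Delta[G(u)]\,\beta e^{i\lambda S}.$$
For large $\lambda$, a shift in $s$ writes this as $\int\psi_\lambda G(u)$, where $\psi_\lambda$ does not depend on $(G,f)$.

For any smooth $a:Y\to\mathbb R^d$, Taylor's formula and Lemma 3.2(1) give
$$\begin{aligned}\Big|\ell-\lambda^{1/2}\!\int a\cdot\Delta u\;\beta e^{i\lambda S}\Big|&\le C\lambda^{1/2}\big(\|\Delta u\|_2^2+\|\nabla G(u)-a\|_2\|\Delta u\|_2\big)\\&\le C\big(\lambda^{-1/2}+\|\nabla G(u)-a\|_2\big).\end{aligned}$$
Shifting the difference off $u$, we obtain
$$\lambda^{1/2}\!\int a\cdot\Delta u\;\beta e^{i\lambda S}=\lambda^{1/2}\!\int u\cdot a\,\beta\,(e^{-i\partial_sS}-1)e^{i\lambda S}+O_a(\lambda^{-1/2}).$$
Now use (3.2), and apply stationary phase in $s$ with $\mathbf x$ as a parameter [9, section 7.7]. By Lemma 4.1(2), the right-hand side equals
$$\int_Uf\cdot(a\circ\Gamma)\,(\beta\circ\Gamma)\,\kappa\,e^{i\lambda\Phi}\,d\mathbf x+O_a(\lambda^{-1/2}).$$
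Here $\kappa=(2\pi i/\partial_s^2\Psi)^{1/2}(e^{-i\partial_sS}-1)\langle v\rangle t^{-2}$ is evaluated at the critical point. It is smooth, and it does not vanish by Lemma 4.1(1). Choose $\beta\circ\Gamma=b/\kappa$. Since $\Gamma$ is a diffeomorphism,
$$\Big|\ell-\int_Ube^{i\lambda\Phi}\,\nabla G(u\circ\Gamma)\cdot f\Big|\le C_a\lambda^{-1/2}+C\|\nabla G(u)-a\|_2,$$
with constants uniform on $\mathcal P_n$.

By Lemma 3.2(2) and the Arzelà–Ascoli theorem, the functions $\nabla G(Rf)$ form a relatively compact set in $L^2(Y;\mathbb R^d)$ for each $d\le n$. So finitely many choices of $a$ make the last term as small as we wish on all of $\mathcal P_n$. Letting $\lambda\to\infty$ finishes the proof. ∎

## 5. Analysis of oscillations in the data: many phases

A wave with phase $\Phi_i$ can be read on the section $\Gamma_i$. In this section, we combine such waves into functions that can be read on every section.

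We first need a class that contains the rough weights in (4.2). Let $\varpi_i(h)$ be the supremum of $\|a(\cdot+z)-a\|_1$ over $|z|\le h$ and over $a=\mathbf 1_{U_i}Rf\circ\Gamma_i$ with $|f|\le1$. The $\varpi_i$ are uniformly bounded, and each tends to zero with $h$ by Lemma 3.2(2). Put $\varpi(h)=h+\sum_i2^{-i}\varpi_i(h)$ and
$$\mathcal K_k=\{a\in L^\infty(\Omega):\ |a|\le k,\ \ \|a(\cdot+z)-a\|_1\le k\varpi(|z|)\text{ for all }z\},\qquad\mathcal A=\bigcup_k\mathcal K_k .$$
Each $\mathcal K_k$ is compact in $L^1$. The class $\mathcal A$ contains $C^1(\overline\Omega)$, the functions $\mathbf 1_{U_i}$, and the functions $\mathbf 1_{U_i}Rf\circ\Gamma_i$ with $f$ bounded. It also contains every locally Lipschitz function of finitely many of its members.

**Definition 5.1.** A sequence of real functions $\zeta_k\in L^\infty(\Omega)$ is *probing* if

1. $\int a\zeta_k\to0$ and $\int a|\zeta_k|\to\int a$ for every $a\in\mathcal A$;
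2. $[\chi\zeta_k]_{i,n}\to0$ for all $i,n$ and all $\chi\in C(\overline\Omega)$.

A probing sequence is bounded in $L^1$. It remains probing if we pass to a subsequence, change the signs of some terms, or perturb it by $o(1)$ in $L^1$.

**Theorem 5.2.** *For every $\epsilon>0$ there is a probing sequence for which the sets $\{\zeta_k\ne0\}$ are pairwise disjoint and have total volume at most $\epsilon$.*

*Proof.* Let $(\chi_l)$ be dense in the unit ball of $C(\overline\Omega)$. Given $k$ and $\eta>0$, take the zigzag sum of Lemma 2.4 with $r=k$. We replace its signs by
$$\varepsilon_j(\mathbf x)=\operatorname{sgn}\sin(\lambda_j\Phi_{i_j}(\mathbf x)),$$
choosing $\lambda_1,\dots,\lambda_N$ in this order. Fix $\eta'>0$. By Proposition 4.2 and Lemma 2.2, we can take $\lambda_j$ so large that
$$[\chi_l\,b_j(\varepsilon_1,\dots,\varepsilon_{j-1})\,\varepsilon_j]_{i_j,k}\le\eta/N,\qquad\Big|\int a\,\varepsilon_j\prod_{p\in I}\varepsilon_p\Big|\le\eta'\tag{5.1}$$
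for all $l\le k$, all $I\subset\{1,\dots,j-1\}$, and all $a\in\mathcal K_k\cup\{1\}$.

Every function $F$ on $\{\pm1\}^N$ is a linear combination of products of signs. So if $\eta'$ is small enough, then for these $a$,
$$\Big|\int a\,F(\varepsilon(\mathbf x))\,d\mathbf x-\mathbb EF\int a\Big|\le\eta$$
whenever $F$ is one of $T_1$, $|T_1|$, $|T_i-T_1|$ and $\mathbf 1_{T_1\ne0}$.

Set $\zeta_k=T_1(\varepsilon(\mathbf x))$ and $C_\Omega=|\Omega|+1$. For $a\in\mathcal K_k$, both $|\int a\zeta_k|$ and $|\int a|\zeta_k|-\int a|$ are at most $\eta$. Moreover,
$$|\{\zeta_k\ne0\}|\le C_\Omega\eta,\qquad\|T_i(\varepsilon)-\zeta_k\|_1\le C_\Omega\eta .$$
The function $T_i(\varepsilon)$ consists exactly of the steps with $i_j=i$. Hence (5.1) gives
$$[\chi_l\zeta_k]_{i,k}\le[\chi_lT_i(\varepsilon)]_{i,k}+k^2C_\Omega\eta\le\eta+k^2C_\Omega\eta,\qquad i,l\le k.$$
Any choice $\eta=\eta_k\le k^{-3}$ therefore gives a probing sequence.

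We choose $\eta_k$ inductively so that also $C_\Omega\eta_k\le2^{-k}\epsilon/(1+\max_{l<k}\|\zeta_l\|_\infty)$. Finally, we redefine $\zeta_l$ to be zero on $\bigcup_{k>l}\{\zeta_k\ne0\}$. This changes $\zeta_l$ by at most $2^{-l}\epsilon$ in $L^1$ and makes the sets disjoint. ∎

## 6. Properties of probing sequences

We now define the operation $D$, prove the chain rule, and apply it to two objects with the same data.

Fix a probing sequence. Let $\nu$ be a finite signed Borel measure on a compact metric space $\mathcal F$, and let $f$ be a bounded Borel function on $\Omega\times\mathcal F$. We write $Df=M$ if
$$\iint af\zeta_k\,d\mathbf x\,d|\nu|\longrightarrow\iint aM\,d\mathbf x\,d|\nu|\qquad\text{for all }a\in L^1(|\nu|;C(\overline\Omega)).\tag{6.1}$$
For a function of $\mathbf x$ alone, this means $f\zeta_k\rightharpoonup Df$.

**Lemma 6.1.**

1. *Along a subsequence, $Df$ exists and $\|Df\|_\infty\le\|f\|_\infty$. Likewise, along a subsequence, $D$ is a linear contraction on any given separable subspace of $L^\infty(\Omega)$.*
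2. *If $Df=M$, then (6.1) holds for every bounded Borel $a$ with $a(\cdot,E)\in\mathcal A$ for all $E$.*
3. *If each $f(\cdot,E)$ is continuous almost everywhere, then $Df=0$.*

*Proof.* The functionals in (6.1) are uniformly bounded on a separable space, so a subsequence converges. Since $|\zeta_k|\rightharpoonup1$, the limit is bounded by $\|f\|_\infty\iint|a|$. It is therefore represented by a function $M$ with $|M|\le\|f\|_\infty$. A diagonal argument completes (1).

For (2), let $a^\delta$ be a mollification of $a$ in $\mathbf x$. Then $|a-a^\delta|(\cdot,E)\in\mathcal A$. By dominated convergence, $\iint|a-a^\delta||\zeta_k|\to\iint|a-a^\delta|$, and this limit tends to zero with $\delta$.

For (3), enclose $f(\cdot,E)$ between two continuous functions that are close in $L^1$. Then use $\zeta_k\rightharpoonup0$, $|\zeta_k|\rightharpoonup1$ and dominated convergence. ∎

**Theorem 6.2** (Chain rule). *Let $f:\Omega\times\mathcal F\to\mathbb R^d$ be bounded and Borel, let $G\in C^2(\mathbb R^d)$, and suppose that*
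$$\int G(Rf_E)\,d\nu(E)=0\quad\text{a.e. on }Y.$$
*Let $B\subset\Omega$ be open, and suppose that $D(\mathbf 1_Bf)=M$. Then*
$$\int\nabla G\big(Rf_E(L(s,\mathbf x))\big)\cdot M(\mathbf x,E)\,d\nu(E)=0\quad\text{for a.e. }(s,\mathbf x)\in J\times B.$$

*Proof.* After cutting off $G$ outside the range of $Rf$, we have $(G,f_E)\in\mathcal P_n$ for one $n$ and all $E$. Let $\chi\in C_c^\infty(B\cap U_i)$. The filter in (4.2) does not depend on $E$, so its contribution integrates to zero against $\nu$. Thus
$$\Big|\iint\chi\zeta_k\,\nabla G(Rf_E\circ\Gamma_i)\cdot f_E\,d\mathbf x\,d\nu\Big|\le|\nu|(\mathcal F)\,[\chi\zeta_k]_{i,n}\longrightarrow0 .$$
The components of $\chi\nabla G(Rf_E\circ\Gamma_i)$ belong to $\mathcal A$. By Lemma 6.1(2), $\iint\chi\,\nabla G(Rf_E\circ\Gamma_i)\cdot M\,d\mathbf x\,d\nu=0$. Since $\chi$ and $i$ are arbitrary, Lemma 4.1(4), applied with $\mathbf 1_BM$, gives the result. ∎

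**Theorem 6.3.** *Let $(\mu,P)$ and $(\tilde\mu,\tilde P)$ have the same data. Let $D_1,\dots,D_r$ come from $r$ probing sequences, and suppose that $M=(D_j\mu)_{j\le r}$ and $\tilde M=(D_j\tilde\mu)_{j\le r}$ exist.*

*Let $Q:\Omega\times\mathbb R^r\to\mathbb R^r$ be Borel and uniformly Lipschitz in the second variable, with $Q(\cdot,0)$ bounded. Suppose that $Q(\mathbf x,M(\mathbf x,E))=\phi(E)$ a.e., for a Borel function $\phi$.*

*Then $Q(\mathbf x,\tilde M(\mathbf x,E))=\tau(E)$ a.e., for a Borel function $\tau$, and*
$$\tau_*\tilde P=\phi_*P,\qquad\tau_*\big(e^{-R\tilde\mu_E(L)}\tilde P\big)=\phi_*\big(e^{-R\mu_E(L)}P\big)\quad\text{for a.e. }L\in Y.\tag{6.2}$$

*Proof. Step 1: moments.* Let $\mathcal F$ consist of two copies of $\mathcal E$, with $\nu=P$ on the first and $\nu=-\tilde P$ on the second. In this step, $\mu$ and $M=(M^j)$ denote the combined functions on $\Omega\times\mathcal F$.

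Let $B_1,\dots,B_k$ be disjoint sets of the form $\Omega\cap\{p<x_3<q\}$ with $p,q$ rational. We claim that, for all $j_1,\dots,j_k$,
$$\int e^{-R\mu_E}\prod_{l=1}^kR(\mathbf 1_{B_l}M_E^{j_l})\,d\nu=0\quad\text{a.e. on }Y.\tag{6.3}$$
For $k=0$ this is the equality of the data. Given (6.3), apply Theorem 6.2 with
$$f=(\mu,\mathbf 1_{B_1}M^{j_1},\dots,\mathbf 1_{B_k}M^{j_k}),\qquad G(z)=e^{-z_0}z_1\cdots z_k,\qquad B=B_{k+1},\qquad D=D_{j_{k+1}}.$$
The last $k$ components of $f$ vanish on $B$. Since $\mathbf 1_B\in\mathcal A$, Lemma 6.1(2) gives $D(\mathbf 1_Bf)=(\mathbf 1_BM^{j_{k+1}},0,\dots,0)$. Integrating the conclusion of Theorem 6.2 along each ray gives (6.3) for $k+1$.

There are countably many identities (6.3), so almost every ray $L$ satisfies them all. For such a ray, the bounded function
$$(\mathbf x_1,\dots,\mathbf x_k)\longmapsto\int e^{-R\mu_E(L)}\prod_lM^{j_l}(\mathbf x_l,E)\,d\nu$$
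on $(L\cap\Omega)^k$ has integral zero over every product of disjoint rational $x_3$-intervals. The diagonals are null sets, so this function vanishes a.e.

*Step 2: distributions.* Consider the image of $e^{-R\mu_E(L)}P$ under the map $E\mapsto M(\cdot,E)|_L$, and the corresponding image for the second object. These are boundedly supported measures on the separable Hilbert space $L^2(L\cap\Omega;\mathbb R^r)$. By Step 1, all their moments agree. Hence their finite-dimensional marginals agree, and the two measures are equal.

Now apply the continuous map $h\mapsto Q(\cdot,h(\cdot))$. The first measure becomes concentrated on constant functions, with values distributed according to $\phi_*(e^{-R\mu_E(L)}P)$. The same is therefore true of the second.

*Step 3: constancy.* By Step 2 and Fubini's theorem, for $\tilde P$-a.e. $E$ the bounded function $h=Q(\cdot,\tilde M(\cdot,E))$ is constant along almost every ray. So $(\mathbf x-y(s))\cdot\nabla h=0$ in distributions for a.e. $s$, and hence for all $s$. By Assumption 3.1, the vectors $\mathbf x-y(s)$ span $\mathbb R^3$ at every $\mathbf x\in\Omega$. Thus $h$ equals its average, which we call $\tau(E)$. Step 2 now gives the second identity in (6.2) for almost every ray that meets $\Omega$.

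Rays that graze the sphere $\partial\mathbb B$ provide sets of positive measure on which the chord $L\cap\Omega$ is non-empty and arbitrarily short. On these sets both exponentials tend to 1 uniformly, so $\tau_*\tilde P=\phi_*P$. This is also the second identity for rays that miss $\Omega$. ∎

## 7. Uniqueness in the reconstruction

We can now determine which objects have the same data. We first name the ambiguities that are always present.

**Definition 7.1.** An object $(\tilde\mu,\tilde P)$ is a *splitting* of $(\mu,P)$ if there is a Borel map $\tau:\mathcal E\to\mathcal E$ with $\tau_*\tilde P=P$ and
$$\tau_*\big(e^{-R\tilde\mu_E(L)}\tilde P\big)=e^{-R\mu_E(L)}P\quad\text{for a.e. }L\in Y.\tag{7.1}$$
It is a *relabeling* if, in addition, $\tilde\mu_E=\mu_{\tau(E)}$ for $\tilde P$-a.e. $E$. An object is *rigid* if every object with the same data is a splitting of it.

A splitting reproduces each monochromatic transmission $e^{-R\mu_E}$ separately, as an average over the energies in $\tau^{-1}(E)$. Taking total masses in (7.1) shows that it has the same data.

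Define the *mass* of an object by
$$\mathfrak m(\mu,P)=\int_{\mathcal E}\int_YR\mu_E\,ds\,dv\,dP .$$
By (3.2), this is the integral of the mean attenuation against a fixed positive weight on $\Omega$.

**Lemma 7.2.** *A splitting of $(\mu,P)$ has mass at least $\mathfrak m(\mu,P)$, with equality exactly when it is a relabeling.*

*Proof.* Let $z=R\tilde\mu_E-R\mu_{\tau(E)}$. By (7.1), $\int e^{-z}d\tilde P=1$ on almost every ray. Hence
$$\mathfrak m(\tilde\mu,\tilde P)-\mathfrak m(\mu,P)=\int_Y\int z\,d\tilde P=\int_Y\int(e^{-z}-1+z)\,d\tilde P\ge0 .$$
Equality forces $z=0$ a.e., and Theorem 2.1 applies. The converse is clear. ∎

Fix the sequence of Theorem 5.2 and independent uniform signs $\xi_k$. We call
$$A=\bigcup_k\{\xi_k\zeta_k>0\}$$
the *dust*. It has volume at most $\epsilon$, and its construction does not involve the object.

Let $\mathcal X=C^1(\mathcal E;L^\infty(\Omega))$. We use Borel representatives that are $C^1$ in $E$ for each $\mathbf x$. The values of $\mu\in\mathcal X$ and of $\partial_E\mu$ lie in a separable subspace of $L^\infty(\Omega)$. So along a subsequence, $(D\mu)_E=D(\mu_E)$ defines an element of $\mathcal X$ with $\partial_ED\mu=D\partial_E\mu$. This agrees with (6.1) for every spectrum.

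**Lemma 7.3.** *Let $\mu_0$ be the coefficient of a fixed object, an element of $\mathcal X$, or a finite family in $L^\infty(\Omega)$. Almost surely there is a probing sequence, vanishing outside $\bigcup_k\{\zeta_k\ne0\}$, for which $D\mu_0=0$ and $D\mathbf 1_A=1/2$. If $\mu_0$ is a.e. continuous in $\mathbf x$ at each energy, this holds for every choice of the signs.*

*Proof.* Choose a subsequence along which $D\mu_0$ exists. Almost surely it contains infinitely many indices $k_l$ with $\xi_{k_l}=1$, and infinitely many indices $k_l'$ with $\xi_{k_l'}=-1$. By disjointness, $\zeta_l'=(\zeta_{k_l}-\zeta_{k_l'})/2$ is probing. Along this sequence $D\mu_0=0$, while
$$\mathbf 1_A\zeta_l'=\tfrac12(|\zeta_l'|+\zeta_l')\rightharpoonup\tfrac12 .$$
For the last statement, use the sequence $\xi_k\zeta_k$ and Lemma 6.1(3). ∎

Let $\mathcal G$ be the set of $\mu\in\mathcal X$ such that $\operatorname{ess\,inf}|\partial_ED\mu|>0$ for some probing sequence. Call a spectrum *regular* if it has a continuous density that is positive in the interior of $\mathcal E$. The following is our main theorem.

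**Theorem 7.4.** *The set $\mathcal G$ is open and dense in $\mathcal X$. Let $\mu\in\mathcal G$, let $P$ be any spectrum, and let $(\tilde\mu,\tilde P)$ be any object with the same data as $(\mu,P)$.*

1. *$(\tilde\mu,\tilde P)$ is a splitting of $(\mu,P)$.*
2. *$\mathfrak m(\tilde\mu,\tilde P)\ge\mathfrak m(\mu,P)$, with equality only for a relabeling.*
3. *If $\tilde\mu\in\mathcal X$ and both spectra are regular, there is a strictly monotone $C^1$ bijection $\tau$ of $\mathcal E$ such that $\tau_*\tilde P=P$ and $\tilde\mu_E=\mu_{\tau(E)}$ for all $E$.*
4. *If, in addition to the hypotheses of (3), $\tilde P=P$ and both coefficients are non-increasing in $E$, then $\tilde\mu=\mu$.*

*Proof.* Suppose that $|\partial_ED\mu|\ge c$ and $\|\mu'-\mu\|_{\mathcal X}<c/2$. Along a subsequence, $|\partial_ED\mu'|\ge c/2$ by Lemma 6.1(1). So $\mathcal G$ is open.

Let $\mu_0\in\mathcal X$, and let $\phi\in C^1(\mathcal E)$ satisfy $\phi'<0$. By Lemma 7.3, almost surely
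$$D(\mu_0+\alpha\mathbf 1_A\phi)=\alpha\phi/2\qquad\text{for all }\alpha\in\mathbb R\tag{7.2}$$
along a suitable probing sequence. So $\mathcal G$ is dense.

Now let $\mu\in\mathcal G$ and $M=D\mu$. Pass to a subsequence along which $\tilde M=D\tilde\mu$ exists. For a.e. $\mathbf x$, extend $M(\mathbf x,\cdot)$ affinely to a $C^1$ diffeomorphism of $\mathbb R$, and let $Q(\mathbf x,\cdot)$ be its inverse. Theorem 6.3 with $\phi(E)=E$ gives (1), and Lemma 7.2 gives (2).

For (3), fix $\mathbf x$ such that $Q(\mathbf x,\tilde M(\mathbf x,E))=\tau(E)$ for a.e. $E$. The left-hand side is $C^1$ in $E$, so we may take $\tau$ to be $C^1$. Suppose that $\tau'$ vanishes at an interior point. A small interval of length $h$ around that point has $\tilde P$-measure at least a constant times $h$. Its image has $P$-measure $o(h)$, which contradicts $\tau_*\tilde P=P$.

So $\tau$ is strictly monotone. It maps $\mathcal E$ onto itself because both spectra have full support. As $\tau$ is injective, (7.1) says that $R\tilde\mu_E=R\mu_{\tau(E)}$ a.e. Theorem 2.1 and continuity in $E$ give (3).

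In (4), an increasing $\tau$ that preserves $P$ is the identity. A decreasing $\tau$ would make $\mu$ independent of $E$, which is impossible in $\mathcal G$. ∎

**Remark 1.** Taking $\alpha>0$ and $\phi>0$ in (7.2) shows that $\mathcal G$ is also dense among the non-negative coefficients that are non-increasing in $E$.

Rigidity needs no regularity in the energy, so absorption edges are allowed in the next theorem.

**Theorem 7.5.** *Let $(\mu_0,P)$ be any object, and let $\phi$ be continuous and strictly monotone on $\mathcal E$. Almost surely, the object*
$$\big(\mu_0(\mathbf x,E)+\alpha\,\mathbf 1_A(\mathbf x)\,\phi(E),\ P\big)$$
*is rigid for every $\alpha\ne0$. If each $\mu_0(\cdot,E)$ is continuous a.e., this holds for every realization of $A$. In particular, one set $A$ serves all bounded piecewise smooth objects and all spectra.*

*Proof.* Lemma 7.3 gives (7.2). Given a competitor, pass to a subsequence and apply Theorem 6.3 with $Q(\mathbf x,z)=2z/\alpha$. The map $\phi^{-1}\circ\tau$ exhibits the competitor as a splitting. ∎

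We turn to the basis material model. An *$m$-material object* has
$$\mu(\mathbf x,E)=f(\mathbf x)\cdot\phi(E),$$
where $f\in L^\infty(\Omega;\mathbb R^m)$ and $\phi:\mathcal E\to\mathbb R^m$ is bounded and Borel.

**Theorem 7.6.** *For every $m$ there is an open dense set $\mathcal G_m\subset L^\infty(\Omega;\mathbb R^m)$ with the following property. Let $f\in\mathcal G_m$, and let the components of $\phi$ be linearly independent in $L^\infty(P)$. If an $m$-material object $(\tilde f\cdot\tilde\phi,\tilde P)$ has the same data as $(f\cdot\phi,P)$, then there is an invertible matrix $\mathbf N$ with*
$$\tilde f=\mathbf N^{\top}f,\qquad(\mathbf N\tilde\phi)_*\tilde P=\phi_*P .$$

*Proof.* Let $\mathcal G_m$ consist of those $f$ for which, with suitable probing sequences, the matrix $\mathbf B(\mathbf x)=(D_if_j(\mathbf x))_{i,j\le m}$ has an essentially bounded inverse. This set is open by Lemma 6.1(1).

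For density, fix $f$ and divide the sequence of Theorem 5.2 into $m$ disjoint subsequences. Applying Lemma 7.3 to each gives sets $A_j$ and operations $D_i$ with $D_if=0$ and $D_i\mathbf 1_{A_j}=\delta_{ij}/2$. So $f+\alpha(\mathbf 1_{A_1},\dots,\mathbf 1_{A_m})\in\mathcal G_m$ for $\alpha\ne0$.

Now let $f\in\mathcal G_m$. Along subsequences, $M=\mathbf B\phi$ and $\tilde M=\tilde{\mathbf B}\tilde\phi$, where $\tilde{\mathbf B}=(D_i\tilde f_j)$. Apply Theorem 6.3 with $Q(\mathbf x,z)=\mathbf B(\mathbf x)^{-1}z$. Evaluating at a typical $\mathbf x$ gives $\tau=\mathbf N\tilde\phi$ for a constant matrix $\mathbf N$.

The measure $\tau_*\tilde P=\phi_*P$ is not carried by a proper subspace, so $\mathbf N$ is invertible. Hence $\tilde\mu=(\mathbf N^{-\top}\tilde f)\cdot\tau$. On almost every ray, (6.2) now reads
$$e^{-R(\mathbf N^{-\top}\tilde f)\cdot z}=e^{-Rf\cdot z}\qquad\text{for }\phi_*P\text{-a.e. }z.$$
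These vectors $z$ span $\mathbb R^m$, and Theorem 2.1 gives $\mathbf N^{-\top}\tilde f=f$. ∎

**Remark 2.** If the materials and the spectrum are known, then $\mathbf N$ is a linear symmetry of $\phi_*P$. Conversely, each such symmetry preserves the data of every $f$. So $\tilde f=f$ whenever this measure has no non-trivial linear symmetry.

## 8. Noisy data and continuous objects

In this section, we express the least mass principle as a linear program and extend our results to continuous objects.

Give $L^\infty(\Omega)$ the metric $\|R(f-f')\|_{L^2(Y)}$. By Theorem 2.1 and Lemma 3.2, it induces the weak-$*$ topology on each ball $\{|f|\le n\}$, and these balls are compact. Let $\mathcal M_n$ be the compact convex set of Borel probability measures on the ball of radius $n$, with the Wasserstein distance $W_1$.

The *law* of an object is the image of $P$ under $E\mapsto\mu_E$. A relabeling does not change the law. Conversely, every $\sigma\in\mathcal M_n$ is the law of an object. Indeed, $\sigma$ is a Borel image of normalized Lebesgue measure on $\mathcal E$, and upper limits of local averages give a jointly Borel representative.

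The transmitted intensity and the mass,
$$\mathcal I\sigma=\int e^{-Rf}\,d\sigma(f)\in L^2(Y),\qquad\mathfrak m(\sigma)=\int\Big(\int_YRf\Big)d\sigma(f),$$
are linear in $\sigma$ and continuous on $\mathcal M_n$.

**Corollary 8.1.** *Let $\sigma\in\mathcal M_n$ be the law of a rigid object. Then $\sigma$ is the unique minimizer of $\mathfrak m(\sigma')$ subject to $\mathcal I\sigma'=\mathcal I\sigma$, among all laws $\sigma'$.*

*Suppose that $\|g_j-\mathcal I\sigma\|_2\le\delta_j\to0$, and let $\sigma_j$ minimize $\mathfrak m$ on the convex set $\{\sigma'\in\mathcal M_n:\|\mathcal I\sigma'-g_j\|_2\le\delta_j\}$. Then $\sigma_j\to\sigma$.*

*Proof.* The first statement is Lemma 7.2. Every cluster point of $(\sigma_j)$ has intensity $\mathcal I\sigma$ and mass at most $\mathfrak m(\sigma)$, so it equals $\sigma$. ∎

Although $D$ vanishes on continuous functions, uniqueness passes to generic continuous objects.

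**Theorem 8.2.** *Fix a spectrum $P$.*

1. *For a residual set of $\mu\in C^1(\mathcal E;C(\overline\Omega))$, the law of $(\mu,P)$ is the unique law of least mass with the given data.*
2. *Fix $\phi$ as in Theorem 7.6. For a residual set of $f\in C(\overline\Omega;\mathbb R^m)$, every $m$-material object with the same data as $(f\cdot\phi,P)$ has the same law.*

*Proof.* Write $\sigma_\mu$ for the law of $(\mu,P)$. Let $\mathcal N_n$ be the set of $\mu\in\mathcal X$ with $|\mu|\le n$ for which some $\sigma\in\mathcal M_n$ satisfies
$$\mathcal I\sigma=\mathcal I\sigma_\mu,\qquad\mathfrak m(\sigma)\le\mathfrak m(\sigma_\mu),\qquad W_1(\sigma,\sigma_\mu)\ge1/n .$$
Every exception to (1) lies in some $\mathcal N_n$, and $\mathcal N_n\cap\mathcal G=\varnothing$. Suppose that $\mu^j\in\mathcal N_n$, $\mu\in\mathcal X$, and $\mu_E^j\to\mu_E$ in $L^1(\Omega)$ for each $E$. Then $\mu\in\mathcal N_n$, by compactness of $\mathcal M_n$. In particular, $\mathcal N_n$ meets $C^1(\mathcal E;C(\overline\Omega))$ in a closed set.

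Suppose that this closed set contains a ball with center $\mu_0$ and radius $r$. Let $h\in\mathcal X$ have norm less than $r$. Its mollifications $h^\delta$ in $\mathbf x$ are continuous and also have norm less than $r$. So $\mu_0+h^\delta\in\mathcal N_n$, and hence $\mu_0+h\in\mathcal N_n$. This contradicts the density of $\mathcal G$ in $\mathcal X$, and (1) follows.

For (2), replace the mass inequality by the condition that $\sigma$ is carried by a subspace of dimension at most $m$. This condition is closed, since it says that the Gram determinant of $Rf_0,\dots,Rf_m$ has integral zero against $\sigma^{\otimes(m+1)}$. Then repeat the argument with $\mathcal G_m$ and Theorem 7.6. ∎

## 9. Examples

We finish with two examples that show the limits of the theorems. Fix a closed ball inside $\Omega$, and let $d(L)$ be the distance from its center to $L$. By Abel inversion, $R$ maps the smooth radial functions supported in this ball onto the smooth even functions of $d$ with the corresponding support.

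**Example 1 (some objects are not rigid).** Let $\mu=f(\mathbf x)\phi(E)$, where $f\ne0$ is such a radial function and $\phi$ is bounded and not $P$-a.e. constant. Then $\mathcal R(\mu,P)$ is a smooth even function of $d$, so it equals $Rh$ for a radial $h$. The energy-independent coefficient $h$ has the same data. It is not a splitting, because (7.1) would force $\mu_E=h$ for $P$-a.e. $E$. Thus Theorem 7.4 cannot hold on all of $\mathcal X$.

**Example 2 (every object has proper splittings).** Let $h_1\ne0$ be such a radial function, small enough that $e^{-Rh_1}<2$. Define a radial $h_2$ by $Rh_2=-\log(2-e^{-Rh_1})$, so that
$$\tfrac12e^{-Rh_1}+\tfrac12e^{-Rh_2}=1 .$$
Given any object, divide each energy into two energies of equal weight, with coefficients $\mu_E+h_1$ and $\mu_E+h_2$. The result is a splitting of strictly larger mass. Thus the description of all competitors in Theorem 7.4(1) cannot be improved.

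## References

[1] R. E. Alvarez and A. Macovski. Energy-selective reconstructions in X-ray computerised tomography. *Phys. Med. Biol.* 21, 1976.

[2] G. Bal and F. Terzioglu. Uniqueness criteria in multi-energy CT. *Inverse Problems* 36, 2020. arXiv:2001.06095.

[3] D. Burago and B. Kleiner. Separated nets in Euclidean space and Jacobians of biLipschitz maps. *Geom. Funct. Anal.* 8, 1998.

[4] X. Chen and A. Pananjady. Signal recovery in the polychromatic computed tomography model: injectivity and complexity. arXiv:2609.23040, 2026.

[5] S. Conti, D. Faraco and F. Maggi. A new approach to counterexamples to $L^1$ estimates: Korn's inequality, geometric rigidity, and regularity for gradients of separately convex functions. *Arch. Ration. Mech. Anal.* 175, 2005.

[6] Y. Gao, X. Pan and C. Chen. Solution existence, uniqueness, and stability of discrete basis sinograms in multispectral CT. arXiv:2305.03330, 2023.

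[7] P. Grangeat. Mathematical framework of cone beam 3D reconstruction via the first derivative of the Radon transform. In *Mathematical Methods in Tomography*, Lecture Notes in Math. 1497. Springer, 1991.

[8] C. Hamaker, K. T. Smith, D. C. Solmon and S. L. Wagner. The divergent beam X-ray transform. *Rocky Mountain J. Math.* 10, 1980.

[9] L. Hörmander. *The Analysis of Linear Partial Differential Operators I*. Springer, second edition, 1990.

[10] P. M. Joseph and R. D. Spital. A method for correcting bone induced artifacts in computed tomography scanners. *J. Comput. Assist. Tomogr.* 2, 1978.

[11] A. Katsevich. Analysis of beam hardening streaks in tomography. arXiv:2505.03095, 2025.

[12] K. Kazaniecki, D. M. Stolyarov and M. Wojciechowski. Anisotropic Ornstein noninequalities. *Anal. PDE* 10, 2017. arXiv:1505.05416.

[13] B. Kirchheim and J. Kristensen. On rank one convex functions that are homogeneous of degree one. *Arch. Ration. Mech. Anal.* 221, 2016. arXiv:1505.04654.

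[14] Y. Kurylev, M. Lassas and G. Uhlmann. Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations. *Invent. Math.* 212, 2018.

[15] C. T. McMullen. Lipschitz maps and nets in Euclidean space. *Geom. Funct. Anal.* 8, 1998.

[16] D. Ornstein. A non-inequality for differential operators in the $L_1$ norm. *Arch. Ration. Mech. Anal.* 11, 1962.

[17] B. Palacios, G. Uhlmann and Y. Wang. Quantitative analysis of metal artifacts in X-ray tomography. *SIAM J. Math. Anal.* 50, 2018.

[18] H. S. Park, J. K. Choi and J. K. Seo. Characterization of metal artifacts in X-ray computed tomography. *Comm. Pure Appl. Math.* 70, 2017.

[19] Y. Wang. Identification of nonlinear beam-hardening effects in X-ray tomography. arXiv:2304.05320, 2023.

[20] J. W. Webber and A. Katsevich. Microlocal analysis of non-linear artifacts in cone beam CT. arXiv:2608.19233, 2026.
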